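\documentclass[review,10pt]{elsarticle}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bi}{\bs{i}}
\newcommand{\bj}{\bs{j}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\KLR}{\mathcal{R}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Ss}{\mathfrak{s}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\U}{\mathfrak{u}}
\newcommand{\V}{\mathfrak{v}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
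\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newenvironment{dem}[1][Proof]{\noindent\textit{#1:} }{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Blob algebras and singular Soergel calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Espinoza and Plaza computed the Gelfand--Tsetlin subalgebra of certain idempotent truncations of the blob algebra, and conjectured that these truncations are endomorphism algebras of Bott--Samelson bimodules. The conjecture and its higher level version have since been proved for regular weights. Here it is shown that neither truncation nor regularity is needed. Every block of a generalized blob algebra is the endomorphism algebra of a sum of singular Bott--Samelson bimodules, and the sum itself is the Gelfand--Tsetlin subalgebra. This subalgebra is maximal commutative, and an explicit presentation and basis are given for every residue sequence. The results hold over the integers, for every level, quantum characteristic and multicharge.
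\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the relationship between blob algebras and Soergel bimodules. The blob algebra $b_n(q,m)$ of Martin and Saleur \cite{MS} is the case $\ell=2$ of the generalized blob algebras $B_n$ of level $\ell$, due to Martin and Woodcock \cite{MW}. These algebras are quotients of KLR algebras \cite{PR,LR}, so they are generated by idempotents $e(\bi)$, dots $y_r$ and crossings $\psi_r$. Their representation theory is governed by an alcove geometry of type $\tilde A_{\ell-1}$. Weights and blocks are called \emph{singular} when they lie on a wall, and \emph{regular} otherwise.

Espinoza and Plaza \cite{EP} studied the truncation $b_n(\lambda)=e(\bi^\lambda)b_n(q,m)e(\bi^\lambda)$ attached to a regular weight $\lambda$ in the alcove of an element $w$. They conjectured that it is the endomorphism algebra of the Bott--Samelson bimodule of $w$, with the left action trivialized. Their main theorem concerns the \emph{Gelfand--Tsetlin subalgebra} of $b_n(\lambda)$, that is, the subalgebra generated by the dots. It states that this is the Dot--Line algebra $DL_k$, of dimension $2^k$, where $k$ is the length of $w$.

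Both statements have been taken further. Lobos, Plaza and Ryom-Hansen \cite{LPR} proved the conjectured algebra isomorphism, and also gave a presentation of $b_n(\lambda)$ for singular $\lambda$. The higher level conjecture of Libedinsky and Plaza \cite{LP} was proved by Bowman, Cox and Hazi \cite{BCH}. Their isomorphism involves idempotent truncations of regular blocks, and requires the multicharge to have distinct entries. Singular blocks are mentioned there as a direction for further work. Gelfand--Tsetlin subalgebras in higher level were determined by Lobos \cite{Lob1} for the families of vertical and quasi-vertical truncations. Their counterparts in Soergel calculus are described in \cite{Lob2}, where it is pointed out that the Libedinsky--Plaza conjecture does not by itself identify the two. This leaves two questions.
\begin{description}
\item[Q1] What is the Gelfand--Tsetlin subalgebra of $e(\bi)B_ne(\bi)$ for an arbitrary $\bi$?
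\item[Q2] Does the whole algebra $B_n$, with its singular blocks, have a description by Soergel bimodules?
\end{description}

Some notation is needed to state the answers. Fix integers $e,\ell\geq2$ and a multicharge $0\leq\kappa_1\leq\dots\leq\kappa_\ell<e$. Let $I=\Z/e\Z$ and $R=\Z[x_1,\dots,x_\ell,\delta]$. Definition \ref{defblob} gives an $R$-algebra $\B_n$ by generators and relations. It specializes to $B_n$ at $x_j=\delta=0$ when $\kappa$ is \emph{adjacency-free}, meaning that $\kappa_j-\kappa_k\not\equiv0,\pm1 \bmod e$ for $j\neq k$. This is the usual hypothesis in the definition of $B_n$, and it is not imposed here. To each $\bi\in I^n$ we attach a singular Bott--Samelson bimodule $\BS(\bi)$, a commutative algebra $DL(\bi)$ with $n$ explicit relations (Definition \ref{defDL}), and the integers
\begin{equation}\label{mr}
m_r(\bi)=\#\{j:\kappa_j=i_r\}+\#\{s<r: i_s=i_r-1\}-\#\{s<r:i_s=i_r\}.
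\end{equation}

\begin{teo}\label{thmA}
Let $\Bbbk$ be any commutative $R$-algebra and let $\bi\in I^n$. Let $Y(\bi)$ be the subalgebra of $e(\bi)(\Bbbk\otimes_R\B_n)e(\bi)$ generated by the elements $y_re(\bi)$. Then
\[
Y(\bi)\cong\Bbbk\otimes_RDL(\bi)\cong\Bbbk\otimes_R\BS(\bi).
\]
The monomials $y_1^{\gamma_1}\cdots y_n^{\gamma_n}e(\bi)$ with $0\leq\gamma_r<m_r(\bi)$ form a $\Bbbk$-basis of $Y(\bi)$. Furthermore, $\bigoplus_{\bi}Y(\bi)$ is its own centralizer in $\Bbbk\otimes_R\B_n$.
\end{teo}

Let $\alpha$ be a multiset of $n$ residues and let $I^\alpha$ be the set of its orderings. The central idempotent $\sum_{\bi\in I^\alpha}e(\bi)$ cuts out a block $\B_\alpha$ of $\B_n$. The bimodules $\BS(\bi)$, for $\bi\in I^\alpha$, are $(R,R^\alpha)$-bimodules for one and the same ring of parabolic invariants $R^\alpha$.

\begin{teo}\label{thmB}
For every $\alpha$ there is an isomorphism of graded $R$-algebras
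\[
\B_\alpha\cong\End_{R\text{-}R^\alpha}\Big(\bigoplus_{\bi\in I^\alpha}\BS(\bi)\Big),
\]
which sends $e(\bi)$ to the projection onto $\BS(\bi)$. Both sides are free over $R$, with a basis indexed by pairs of standard tableaux of the same shape.
\end{teo}

Applying $\Bbbk\otimes_R-$ with $x_j,\delta\mapsto0$ answers \textbf{Q2} over every commutative ring. As an application, the graded decomposition numbers of singular blocks are shown to be $p$-Kazhdan--Lusztig polynomials (Theorem \ref{thmC}). Only this application assumes that $\kappa$ is adjacency-free, and only it depends on \cite{BCH}.

Several ingredients of the proof are due to others. The action of KLR algebras on singular Bott--Samelson bimodules goes back to Khovanov and Lauda \cite{KL3}; for affine type see Mackaay and Thiel \cite{MT}, Elias and Losev \cite{EL}, and the related work \cite{RW}. The point of Theorem \ref{thmB} is to determine the kernel and the image of this action. To do so we use Webster's weighted KLR diagrams \cite{Web1}, described by divisibility conditions in the manner of \cite{GKV}. The spanning argument follows the strategy of \cite{Web2,Bow}, and the final triangularity argument is modelled on Libedinsky's double leaves \cite{Lib}. The link between weighted diagrams and the relations of $\B_n$ is Theorem \ref{ILP}, which plays the role of the Intermediate Sequence Principle of \cite{EP}.

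The paper is organized as follows. Sections 2, 3 and 4 introduce $\BS(\bi)$, $DL(\bi)$ and $\B_n$. In Section 5 the relations of $DL(\bi)$ are verified in $\B_n$. Section 6 develops the weighted diagrams. Theorems \ref{thmA} and \ref{thmB} are proved in Section 7, and Section 8 treats decomposition numbers.

\section{Singular Bott--Samelson bimodules}

In this section, the bimodules $\BS(\bi)$ are defined; see \cite{Wil} for the general theory. The generators of $R$ have degree $2$. Elements $x_k\in R$ are defined for all $k\in\Z$ by $x_{k-\ell}=x_k+\delta$. The affine Weyl group $W$ of type $\tilde A_{\ell-1}$ acts on $R$. Its simple reflection $\sigma_k$, for $k\in\Z/\ell\Z$, exchanges $x_k$ and $x_{k+1}$, and fixes $\delta$ and the $x_j$ with $j\not\equiv k,k+1 \bmod \ell$. Residues are represented by $0,\dots,e-1$. Put $\delta_{e-1}=\delta$, and $\delta_i=0$ for the other $i\in I$.

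A \emph{cut sequence} is a weakly increasing sequence of integers $\beta=(\beta_i)_{i\in\Z}$ with $\beta_{i+e}=\beta_i+\ell$. It determines the finite parabolic subgroup $W_\beta=\langle\sigma_k:k\notin\{\beta_i\}\rangle$ and the polynomials
\[
P_i^\beta(u)=\prod_{\beta_{i-1}<k\leq\beta_i}(u-x_k),\qquad 0\leq i<e.
\]
Their coefficients generate the ring $R^\beta$ of $W_\beta$-invariants over $\Z[\delta]$.

Suppose that $\beta_{i-1}<\beta_i$. Let $\beta'=F_i\beta$ be obtained by lowering by one every entry whose index is congruent to $i$ modulo $e$, and let $y=x_{\beta_i}$. Then
\begin{equation}\label{step}
P_i^{\beta'}(u)=P_i^\beta(u)/(u-y),\qquad P_{i+1}^{\beta'}(u)=P_{i+1}^\beta(u)\,(u-y-\delta_i),
\end{equation}
and the other polynomials are unchanged. The invariants of $W_\beta\cap W_{\beta'}$ form the ring
\begin{equation}\label{adjoin}
R^{\beta,\beta'}=R^\beta[y]\cong R^\beta[u]/(P_i^\beta(u)).
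\end{equation}
The initial cut sequence is given by $\beta^0_i=\#\{j:\kappa_j\leq i\}$ for $0\leq i<e$. Its polynomials are
\[
P_i(u)=\prod_{\kappa_j=i}(u-x_j).
\]

\begin{defi}
Given $\bi\in I^n$, let $\beta^r=F_{i_r}\beta^{r-1}$ and
\[
\BS(\bi)=R\otimes_{R^{\beta^0}}R^{\beta^0,\beta^1}\otimes_{R^{\beta^1}}\cdots\otimes_{R^{\beta^{n-1}}}R^{\beta^{n-1},\beta^n}.
\]
The grading is shifted so that $1\otimes\dots\otimes1$ has degree $-\sum_r(m_r(\bi)-1)$. If some $\beta^r$ is undefined, then $\BS(\bi)=0$.
\end{defi}

For $\bi\in I^\alpha$ the sequence $\beta^n$ depends only on $\alpha$, and we write $R^\alpha=R^{\beta^n}$. Note that $m_r(\bi)$ is the degree in $u$ of $P_{i_r}^{\beta^{r-1}}(u)$. If every $W_{\beta^r}$ has order at most two and $W_{\beta^n}$ is trivial, then $\BS(\bi)$ is an ordinary Bott--Samelson bimodule.

\section{The Dot--Line algebra $DL(\bi)$}

Let $\Pol=R[y_1,\dots,y_n]$, with $\deg y_r=2$. For $\bi\in I^n$, $i\in I$ and $0\leq r\leq n$, consider the series
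\[
P_i^{\bi,r}(u)=P_i(u)\prod_{s\leq r,\ i_s=i-1}(u-y_s-\delta_{i-1})\prod_{s\leq r,\ i_s=i}(u-y_s)^{-1}\ \in\ \Pol((u^{-1})).
\]

\begin{defi}\label{defDL}
Let $D_r^{\bi}\in\Pol$ be the coefficient of $u^{-1}$ in $P_{i_r}^{\bi,r}(u)$. The Dot--Line algebra of $\bi$ is $DL(\bi)=\Pol/(D_1^{\bi},\dots,D_n^{\bi})$.
\end{defi}

If $F(u)$ is a polynomial, then $F(u)/(u-y)$ differs from $F(y)/(u-y)$ by a polynomial. Hence, by induction on $r$,
\begin{equation}\label{poly}
\text{modulo } D_1^{\bi},\dots,D_r^{\bi},\text{ every }P_i^{\bi,r}(u)\text{ is a polynomial and }D_{r+1}^{\bi}=P_{i_{r+1}}^{\bi,r}(y_{r+1}).
\end{equation}

\begin{lem}\label{DLBS}
There is an isomorphism of $R$-algebras $\BS(\bi)\cong DL(\bi)$ under which the coefficients of $P_i^{\beta^n}$ act on the right as those of $P_i^{\bi,n}$. The monomials $y^\gamma$ with $0\leq\gamma_r<m_r(\bi)$ form an $R$-basis.
\end{lem}

\begin{dem}
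Proceed by induction on $n$. By (\ref{step}), (\ref{adjoin}) and (\ref{poly}), both algebras are obtained from their predecessors by adjoining a root $y_n$ of the same monic polynomial of degree $m_n(\bi)$. If this degree is zero, both algebras vanish.
\end{dem}

\begin{exa}\label{leveltwo}\rm
Let $\ell=2$ and $x_j=\delta=0$, and suppose that $DL(\bi)\neq0$. Each $m_r$ is $1$ or $2$. If $m_r=1$, the $r$-th relation eliminates $y_r$. If $m_r=2$, it reads $y_r^2=0$, because $\prod_iP_i^{\bi,r-1}(u)=u^2$. Let $z_1,\dots,z_k$ be the variables with $m_r=2$, and put $z_0=0$ and $X_j=z_j-z_{j-1}$. Then
\[
X_j^2+2X_j(X_1+\dots+X_{j-1})=z_j^2-z_{j-1}^2 .
\]
The left-hand sides are the defining relations of the algebra $DL_k$ of \cite{EP}, so $DL(\bi)\cong DL_k$. The main theorem of \cite{EP} is thus the case $\ell=2$, $\Bbbk=\mathbb{C}$, $\bi=\bi^\lambda$ of Theorem \ref{thmA}.
\end{exa}

It is convenient to encode one-row multipartitions by integers. A \emph{node} is a positive integer $A=j+k\ell$, where $1\leq j\leq\ell$ and $k\geq0$. It stands for the box in column $k+1$ of component $j$. Its \emph{residue} and \emph{content} are
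\[
\res(A)=\kappa_j+k\in I,\qquad \ct(A)=x_j+\lfloor(\kappa_j+k)/e\rfloor\,\delta .
\]
Thus $\ct(A+\ell)=\ct(A)+\delta_{\res(A)}$, and a node is determined by its residue and content.

A \emph{shape} is a finite set $\lambda$ of nodes that contains $A-\ell$ whenever it contains a node $A>\ell$. Addable and removable nodes have their usual meaning. A \emph{standard tableau} is a sequence $\T=(\T_1,\dots,\T_n)$ of distinct nodes whose initial segments $\T|_r=\{\T_1,\dots,\T_r\}$ are all shapes. Let $\Std(\bi)$ be the set of those with $\res(\T_r)=i_r$ for all $r$, and $\Std(\bi,\lambda)$ the subset of those of shape $\lambda$. For $f\in\Pol$, let $f(\T)\in R$ be its value at $y_r=\ct(\T_r)$.

\begin{lem}\label{eval}
Let $K$ be the fraction field of $R$. Evaluation gives an isomorphism $K\otimes_RDL(\bi)\cong K^{\Std(\bi)}$. The ring $R^\alpha$ acts on the factor indexed by $\T$ through a character that depends only on the shape of $\T$, and distinct shapes give distinct characters.
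\end{lem}

\begin{dem}
Adding a node $A$ to a shape replaces the addable node $A$ by $A+\ell$. Hence the value of $P_i^{\bi,r}(u)$ at $\T$ is $\prod(u-\ct(A))$, taken over the addable $i$-nodes $A$ of $\T|_r$. This proves the statements on characters. It also shows that $D_r^{\bi}(\T)=0$, and that there are $m_r(\bi)$ ways to extend $\T|_{r-1}$ by an $i_r$-node. So $|\Std(\bi)|$ is the rank of $DL(\bi)$. Distinct tableaux in $\Std(\bi)$ give distinct points of $K^n$. Therefore the evaluation map is surjective, and hence bijective.
\end{dem}

Since $DL(\bi)$ is free, a polynomial is zero in $DL(\bi)$ if and only if it vanishes on $\Std(\bi)$.

\section{The blob algebra}

Put $q_{ij}(u,v)=v-u-\delta_i$ if $j=i+1$, and $q_{ij}=1$ otherwise. Put $Q_{ij}(u,v)=q_{ij}(u,v)q_{ji}(v,u)$ for $i\neq j$, and $Q_{ii}=0$. The KLR algebra $\KLR_n$ \cite{KL1,Rou} is the $R$-algebra generated by orthogonal idempotents $e(\bi)$, $\bi\in I^n$, with sum $1$, together with $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$. The $y_r$ commute with each other and with the idempotents. The element $\psi_r$ commutes with $y_s$ for $s\neq r,r+1$ and with $\psi_s$ for $|r-s|>1$, and $\psi_re(\bi)=e(s_r\bi)\psi_r$. Finally,
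\begin{align}
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)&=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=[i_r=i_{r+1}]\,e(\bi),\label{dot}\\
\psi_r^2e(\bi)&=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\label{quad}\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)&=[i_r=i_{r+2}]\,\frac{Q_{i_ri_{r+1}}(y_r,y_{r+1})-Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})}{y_{r+2}-y_r}\,e(\bi).\label{braid}
\end{align}
Here a bracket equals $1$ if its condition holds, and $0$ otherwise. The degree of $\psi_re(\bi)$ is $-2$ if $i_r=i_{r+1}$, and $[i_{r+1}=i_r+1]+[i_r=i_{r+1}+1]$ otherwise.

By \cite[Section 3.2]{Rou}, $\KLR_n$ acts faithfully on $\bigoplus_{\bi}\Pol e(\bi)$. The dots act by multiplication, and $\psi_r$ maps the summand $\bi$ to the summand $\bj=s_r\bi$ by
\begin{equation}\label{polrep}
f\longmapsto\frac{f-s_rf}{y_{r+1}-y_r}\quad\text{if }j_r=j_{r+1},\qquad f\longmapsto q_{j_rj_{r+1}}(y_r,y_{r+1})\,s_rf\quad\text{otherwise.}
\end{equation}
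In particular, the coefficients of $Z_i(u)=\sum_{\bi}P_i^{\bi,n}(u)e(\bi)$ are central.

\begin{defi}\label{defblob}
The blob algebra $\B_n$ is the quotient of $\KLR_n$ by the relations
\[
D_r^{\bi}\,e(\bi)=0\qquad\text{whenever }(i_1,\dots,i_r)=(i_1,\,i_1-1,\,\dots,\,i_1-r+1).
\]
\end{defi}

\begin{rem}\rm
For $r=1$ this is the cyclotomic relation $P_{i_1}(y_1)e(\bi)=0$. Suppose that $\kappa$ is adjacency-free. The relations with $r=2$ then say that $e(\bi)=0$ if $i_2=i_1-1$, and they imply those with $r>2$. So at $x_j=\delta=0$ we obtain the generalized blob algebra $B_n$ of \cite{LR,LP}, up to signs and the relabelling $i\mapsto-i$ that exchanges rows and columns. For $\ell=2$ this is the presentation of $b_n(q,m)$ in \cite[Theorem 4.3]{EP}. For general $\kappa$ the definition is the natural one: by Theorem \ref{thmB} and Lemma \ref{eval}, $\B_n$ is the image of $\KLR_n$ in the product of the matrix algebras over $K$ attached to the one-row multipartitions.
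\end{rem}

\begin{lem}\label{action}
The action {\rm(\ref{polrep})} induces a graded action of $\B_\alpha$ on $\bigoplus_{\bi\in I^\alpha}\BS(\bi)$ by bimodule maps.
\end{lem}

\begin{dem}
Let $\bj=s_r\bi$, let $f$ vanish on $\Std(\bi)$, and let $\T\in\Std(\bj)$. If $\T_{r+1}=\T_r+\ell$, then $j_{r+1}=j_r+1$ and $q_{j_rj_{r+1}}(y_r,y_{r+1})$ vanishes at $\T$. Otherwise $s_r\T\in\Std(\bi)$, and $y_{r+1}-y_r$ is non-zero at $\T$ when $j_r=j_{r+1}$. In both cases $(\psi_rf)(\T)=0$. Hence $\KLR_n$ acts on $\bigoplus DL(\bi)$, and the relations of $\B_n$ clearly hold there.

The action commutes with $R^\alpha$ because $Z_i(u)$ is central. It is graded because $\sum_s m_s(\bj)-\sum_s m_s(\bi)=[j_{r+1}=j_r+1]-[j_r=j_{r+1}+1]$.
\end{dem}

\section{Commutative subalgebras of $\B_n$}

The goal of this section is to show that all the relations of $DL(\bi)$ hold in $\B_n$.

\begin{lem}\label{nil}
Let $y,y',\psi$ be elements of a ring such that $\psi^2=0$ and $\psi y'-y\psi=y'\psi-\psi y=1$. If $\psi$ commutes with $y$ or with $y'$, then the ring is zero.
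\end{lem}

\begin{dem}
We have $\psi=\psi y'\psi=-\psi y\psi$. So the hypothesis gives $\psi=0$, and then $1=0$.
\end{dem}

\begin{teo}\label{allrel}
In $\B_n$ we have $D_r^{\bi}e(\bi)=0$ for all $\bi$ and $r$. Consequently, every $P_i^{\bi,r}(u)e(\bi)$ is a polynomial in $u$.
\end{teo}

\begin{dem}
Proceed by induction on $n$, the case $n=1$ being the definition. The natural homomorphism $\B_{n-1}\to\B_n$ gives the result for $r<n$.

Fix $i\in I$, and let $z$ and $z'$ be the coefficients of $u^{-1}$ and $u^{-2}$ in $Z_i(u)$. By (\ref{poly}), both kill $e(\bi)$ if $i_n\neq i$. If $i_n=i$, then $ze(\bi)=D_n^{\bi}e(\bi)$ and $z'e(\bi)=y_nD_n^{\bi}e(\bi)$. It must be shown that $z=0$.

Let $\bar\B$ be the quotient of $\B_n$ by the annihilator of $z$. Since $z$ and $zy_n=z'$ are central, $y_n$ is central in $\bar\B$. Moreover, $e(\bi)=0$ in $\bar\B$ unless $i_n=i$. We claim that the following holds in $\bar\B$ for $1\leq r<n$:
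\begin{equation}\tag{$*_r$}
\psi_r=0,\qquad\text{and}\qquad q_{i_{r+1}i_r}(y_{r+1},y_r)\,e(\bi)=0\ \text{ for all }\bi.
\end{equation}
The second condition says that $e(\bi)=0$ unless $i_r=i_{r+1}+1$, and that in this case $y_re(\bi)=(y_{r+1}+\delta_{i_{r+1}})e(\bi)$.

Consider first $r=n-1$. By Lemma \ref{nil}, $e(\bi)=0$ in $\bar\B$ if $i_{n-1}=i_n$. Thus at least one of $e(\bi)$ and $e(s_{n-1}\bi)$ always vanishes, and so $\psi_{n-1}=0$. Now let $i_n=i$ and $i_{n-1}=j\neq i$. Let $F(u)$ be the polynomial part of $P_i^{\bi,n-2}(u)$. In $\B_n$ we have $ze(\bi)=q_{ji}(y_{n-1},y_n)F(y_n)e(\bi)$, and hence
\[
q_{ij}(y_n,y_{n-1})\,z\,e(\bi)=F(y_n)\psi_{n-1}^2e(\bi)=\psi_{n-1}F(y_{n-1})e(s_{n-1}\bi)\psi_{n-1}=0.
\]
The last equality holds because $F(y_{n-1})=D_{n-1}^{s_{n-1}\bi}$. This proves $(*_{n-1})$.

Assume now $(*_{r+1})$. Only sequences with $(i_r,i_{r+1},i_{r+2})=(k,j+1,j)$ need to be considered, and on these $y_{r+1}=y_{r+2}+\delta_j$. If $k=j+1$, then $e(\bi)=0$ by Lemma \ref{nil}, since $y_{r+2}$ commutes with $\psi_r$. If $k\neq j+1$, then $e(s_r\bi)=0$. Hence $\psi_r=0$. For $k\neq j,j+1$, relation (\ref{quad}) becomes $q_{j+1,k}(y_{r+1},y_r)e(\bi)=0$. For $k=j$, substitute $y_{r+2}=y_{r+1}-\delta_j$ in (\ref{braid}). This gives $q_{j+1,j}(y_{r+1},y_r)e(\bi)=0$, and $(*_r)$ follows.

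By the claim, $ze(\bi)=0$ unless $\bi=(i+n-1,\dots,i+1,i)$. For this sequence, $ze(\bi)=0$ is a defining relation.
\end{dem}

\section{The intermediate loading principle}

In this section, $\KLR_n$ is placed inside a larger category, and a criterion is given for a morphism to vanish in $\B_n$.

\subsection{Loadings}

A \emph{loading} $\bs a$ consists of real numbers $a_1<\dots<a_n$, called \emph{points}, labelled by residues $i_1,\dots,i_n$. It is required that no $a_r$, and no $a_r-a_s$ with $r\neq s$, be an integer. The \emph{ghost} of the point $a_r$ is $a_r+\ell$, and \emph{red lines} are placed at $1,\dots,\ell$. Let $N(\bs a)$ be the set of linear forms
\begin{equation}\label{forms}
y_s-y_r-\delta_{i_r}\quad(i_s=i_r+1,\ a_s>a_r+\ell),\qquad\qquad y_s-x_j\quad(i_s=\kappa_j,\ a_s>j).
\end{equation}
These forms are said to \emph{end at} $s$. The differences $y_r-y_s$ with $r<s$ and $i_r=i_s$ are the \emph{roots} of $\bi$. For fixed $\bi$, the roots and all the possible forms (\ref{forms}) are pairwise non-proportional; for $e=2$ this uses $\delta\neq0$. Let $\Pol_{\bi}$ be the localization of $\Pol$ at the roots.

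Let $\bs a$ and $\bs b$ be loadings with residue sequences $\bi$ and $\bj$. The symmetric group acts by $w(y_r)=y_{w(r)}$, and $w\bi=\bj$ means that $j_{w(r)}=i_r$ for all $r$. For such $w$, let $\pi_w$ be the product of the forms in $N(\bs b)\setminus wN(\bs a)$. Let $\Delta_w$ be the product of the roots $y_r-y_s$ of $\bj$ with $w^{-1}(r)>w^{-1}(s)$.

\begin{defi}
A morphism $\bs a\to\bs b$ is an operator $\Theta=\sum_{w\bi=\bj}f_ww$ with $f_w\in\pi_w\Pol_{\bj}$ and $\Theta(\Pol)\subseteq\Pol$. It is called $w$-normal if $f_w=\pm\pi_w/\Delta_w$, and $f_v=0$ unless $v\leq w$ in the Bruhat order.
\end{defi}

Morphisms are closed under composition, because $N(\bs c)\setminus vwN(\bs a)$ is contained in the union of $N(\bs c)\setminus vN(\bs b)$ and $v(N(\bs b)\setminus wN(\bs a))$.

A \emph{diagram} is a generic motion of the points from $\bs a$ to $\bs b$. It defines a morphism by composing the following elementary ones.
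\begin{itemize}
\item A crossing of the points $r$ and $r+1$ gives $s_r$ if their residues differ, and $(y_{r+1}-y_r)^{-1}(1-s_r)$ if they agree.
\item A crossing of a point with a ghost or a red line gives multiplication by the form that enters $N$. If no form enters, it gives the identity operator.
\end{itemize}
A diagram is \emph{reduced} if no point crosses the same point, ghost or red line twice. Expanding the product shows that a reduced diagram with underlying permutation $w$ is $w$-normal. Such a diagram always exists: perturb the straight-line motion.

\begin{lem}\label{basis}
Choose a $w$-normal morphism $\psi_w:\bs a\to\bs b$ for each $w$ with $w\bi=\bj$. These form a basis of $\Hom(\bs a,\bs b)$, both as a left and as a right $\Pol$-module.
\end{lem}

\begin{dem}
Independence follows from triangularity. Let $\Theta=\sum f_vv$ be a morphism, and let $w$ be maximal with $f_w\neq0$. The operator $\Theta$ lies in $\End_{\Pol^{\mathfrak S_n}}(\Pol)$, which is the nil-Hecke algebra, with the divided differences $\partial_v$ as a $\Pol$-basis. Hence the denominator of $f_w$ divides the product of the $y_r-y_s$ over the inversions of $w^{-1}$. Since $f_w\in\pi_w\Pol_{\bj}$, it follows that $f_w=g\pi_w/\Delta_w$ for some $g\in\Pol$. Subtract $\pm g\psi_w$, or $\pm\psi_ww^{-1}(g)$, and use induction.
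\end{dem}

A loading is \emph{spread} if $a_1>\ell$ and $a_{r+1}>a_r+\ell$ for all $r$. Then $N(\bs a)$ depends only on $\bi$, and the loading is simply denoted by $\bi$. The operators (\ref{polrep}) are morphisms of spread loadings, and their product along a reduced word for $w$ is $w$-normal. Therefore
\[
\Hom(\bi,\bj)=e(\bj)\KLR_ne(\bi).
\]

\subsection{Negligible loadings}

A loading is \emph{negligible} if $a_1<1$. In that case no form of $N(\bs a)$ ends at $1$.

\begin{teo}[Intermediate Loading Principle]\label{ILP}
Let $\bs c$ be negligible, and let $\Theta:\bi\to\bs c$ and $\Theta':\bs c\to\bj$ be morphisms. Then $\Theta'\Theta=0$ in $\B_n$.
\end{teo}

\begin{dem}
Let $i$ be the residue of the first point of $\bs c$. Adjoin a variable $u$ to $R$; Lemma \ref{basis} remains valid over $R[u]$. For any loading, let $E=\prod(u-y_s)$, taken over its points of residue $i$. This element commutes with all morphisms.

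A form of $N(\bs a)$ that ends at a point $s$ of residue $i$ can be written as $y_s-z$, where $z$ is some $x_j$ or some $y_r+\delta_{i-1}$. Attach to it the prime ideal $\mathfrak p_{s,z}=(u-y_s,u-z)$ of $\Pol[u]$. Let $\mathfrak J(\bs a)$ be the intersection of these ideals. Note that $\mathfrak p_{s,z}\cap\Pol=(y_s-z)$, so $\mathfrak p_{s,z}$ contains no root.

\emph{Step 1. Every morphism $\sum f_ww:\bs a\to\bs b$ maps $\mathfrak J(\bs a)$ into $\mathfrak J(\bs b)$.} Let $y_s-z\in N(\bs b)$ be as above, and let $g\in\mathfrak J(\bs a)$. For each $w$, either $y_s-z\in wN(\bs a)$, in which case $wg\in\mathfrak p_{s,z}$, or $y_s-z$ divides $f_w$. This proves the assertion.

\emph{Step 2.} For a spread loading $\bs k$ and $0\leq r\leq n$, put
\[
G_r^{\bs k}=E\,P_i^{\bs k,r}(u)=P_i(u)\prod_{t\leq r,\ k_t=i-1}(u-y_t-\delta_{i-1})\prod_{s>r,\ k_s=i}(u-y_s).
\]
Both $E$ and $G_r^{\bs k}$ lie in $\mathfrak J(\bs k)$. Let $\mathcal G$ be the two-sided ideal of $\KLR_n[u]$ generated by all $Ee(\bs k)$ and $G_r^{\bs k}e(\bs k)$. By Step 1, the elements of $e(\bj)\mathcal Ge(\bi)$ map $\Pol[u]$ into $\mathfrak J(\bj)$. \emph{We claim that, conversely, every $\Xi=\sum f_vv\in e(\bj)\KLR_n[u]e(\bi)$ with image in $\mathfrak J(\bj)$ belongs to $\mathcal G$.}

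Modulo $\mathfrak p_{s,z}$, the permutations $v$ with $v\bi=\bj$ induce distinct ring homomorphisms from $\Pol[u]$ to a domain. By linear independence of characters, every $f_v$ vanishes modulo every ideal $\mathfrak p_{s,z}$ attached to $\bj$. Let $w$ be maximal with $f_w\neq0$, and write $f_w=g\pi_w/\Delta_w$. Call $(s,z)$ an \emph{edge} if $j_s=i$ and $y_s-z\in N(\bj)\cap wN(\bi)$. For an edge we have $\pi_w\notin\mathfrak p_{s,z}$, and hence $g\in\mathfrak p_{s,z}$.

The elements $u-y_s$ and $u-z$ that occur here are part of a system of polynomial generators of $\Pol[u]$ over $\Z$. So the intersection of the ideals attached to edges is a monomial ideal in these generators. It is generated by the elements
\[
g_T=\prod_{j_s=i,\ s\notin T}(u-y_s)\prod_{z\in\Gamma(T)}(u-z),\qquad T\subseteq\{s:j_s=i\},
\]
where $\Gamma(T)$ is the set of those $z$ that form an edge with some element of $T$. By induction on the Bruhat order, it suffices to find for each $T$ an element of $\mathcal G$ that is supported on $\{v\leq w\}$ and has $w$-coefficient $\pm g_T\pi_w/\Delta_w$. For $T=\emptyset$, take $E\psi_we(\bi)$.

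For $T\neq\emptyset$, let $O$ be the set of all $t$ such that $t\leq s$ and $w^{-1}(t)\leq w^{-1}(s)$ for some $s\in T$. Put $r=|O|$. Write $w=w_2w_1$, where $w_1$ moves $w^{-1}(O)$ to the first $r$ places, and preserves the order within this set and within its complement. The lengths add. Indeed, suppose that $t\in O$, $t'\notin O$ and $w^{-1}(t')<w^{-1}(t)$. Then $t'>t$ by the definition of $O$, so every inversion of $w_1$ is an inversion of $w$. With $\bs k=w_1\bi$, the element $\psi_{w_2}G_r^{\bs k}\psi_{w_1}e(\bi)\in\mathcal G$ therefore has leading coefficient $\pm w_2(G_r^{\bs k})\pi_w/\Delta_w$. Now
\[
w_2(G_r^{\bs k})=P_i(u)\prod_{t\in O,\ j_t=i-1}(u-y_t-\delta_{i-1})\prod_{s\notin O,\ j_s=i}(u-y_s).
\]
This divides $g_T$, because $T\subseteq O$ and every factor of the first two products comes from $\Gamma(T)$. The claim follows.

\emph{Step 3.} Since no form of $N(\bs c)$ ends at $1$, we have $E/(u-y_1)\in\mathfrak J(\bs c)$. By Steps 1 and 2, the morphism $\Xi=\Theta'\frac{E}{u-y_1}\Theta$ belongs to $\mathcal G$. By Theorem \ref{allrel}, the image of $E^{-1}\mathcal G$ in $\B_n((u^{-1}))$ consists of polynomials. But $\Theta'\Theta$ is the coefficient of $u^{-1}$ in $E^{-1}\Xi$.
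\end{dem}

\section{Isomorphism between $\B_\alpha$ and the Bott--Samelson endomorphism algebra}

\subsection{A spanning set}

The \emph{height} of a loading is $\hgt(\bs a)=\sum_r\lfloor a_r\rfloor$. The height of a shape, or of a tableau, is the sum of its nodes. Let $\Id_h$ be the ideal spanned by the morphisms that factor through a negligible loading or through a loading of height less than $h$.

Given a loading, list its points $\pp_1,\dots,\pp_n$ by increasing \emph{fractional part}, and write $y_{\pp}$ for the variable of a point $\pp$. The loading is \emph{$r$-standard} if $(\lfloor\pp_1\rfloor,\dots,\lfloor\pp_r\rfloor)$ is a standard tableau and, for $s\leq r$, the point $\pp_s$ has residue $\res\lfloor\pp_s\rfloor$.

\begin{lem}\label{reduce}
Let $\bs a$ have height $h$, and suppose that its identity morphism is not in $\Id_h$. Then $\bs a$ is $n$-standard, and $y_{\pp}\equiv\ct\lfloor\pp\rfloor$ modulo $\Id_h$ for every point $\pp$.
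\end{lem}

\begin{dem}
Work modulo $\Id_h$. We prove by induction on $r$, for all such loadings at once, that $\bs a$ is $r$-standard and that the congruence holds for $\pp_1,\dots,\pp_r$. Assume this for $r$. Let $\pp=\pp_{r+1}$ have residue $i$ and integer part $A$. Then $A\geq1$, as $\bs a$ is not negligible.

Slide $\pp$ to the left until it is just below $A$, which lowers the height. Among the other points, only $\pp_1,\dots,\pp_r$ take part in crossings. Every crossing is an invertible morphism that respects the variables of the points, with the following possible exceptions.
\begin{itemize}
\item[(a)] The ghost of $\pp$ crosses a point $\qq'$ with integer part $A+\ell$ and residue $i+1$.
\item[(b)] The point $\pp$ crosses a point $\qq$ with integer part $A$ and residue $i$.
\item[(c)] The point $\pp$ crosses the ghost of a point with integer part $A-\ell$ and residue $i-1$, or it crosses the red line $A$, where $\kappa_A=i$.
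\end{itemize}
As $\bs a$ is $r$-standard, each of these occurs at most once, they occur in the order listed, and (a) implies (b).

\emph{Case 1: (b) does not occur.} Sliding $\pp$ down and back gives an element of $\Id_h$. If (c) does not occur, this element is the identity, contrary to the hypothesis. So (c) occurs. Then $\res(A)=i$, and $A$ is addable to the shape formed by the first $r$ points. By induction, the element is congruent to $y_{\pp}-\ct(A)$. This is the assertion for $r+1$.

\emph{Case 2: (b) occurs.} We show that this is impossible. Let $\bs a'$ be obtained by sliding $\pp$ to just right of $\qq$. The divided difference $\partial$ in the variables $y_{\qq},y_{\pp}$ is an endomorphism of $\bs a'$. If (a) does not occur, then $\bs a'\cong\bs a$. Since $y_{\qq}$ is congruent to a scalar, Lemma \ref{nil} shows that the identity is zero.

Suppose that (a) occurs. Let $\bs a''$ be obtained from $\bs a$ by sliding $\qq$ to just left of $\pp$. The only non-invertible crossing in this motion is that of the ghost of $\qq$ with $\qq'$. Neither $\bs a'$ nor $\bs a''$ is $r$-standard: in the former the node $A$ is repeated, and in the latter $A+\ell$ precedes $A$. By induction, both are zero modulo $\Id_h$. Put $L_{\pp}=y_{\qq'}-y_{\pp}-\delta_i$ and $L_{\qq}=y_{\qq'}-y_{\qq}-\delta_i$. Going from $\bs a$ to $\bs a'$, applying $\partial$ and returning gives the operator $\partial L_{\pp}$. Doing the same with $\bs a''$ gives $L_{\qq}\partial$. Since $\partial L_{\pp}-L_{\qq}\partial=\pm1$, the identity of $\bs a$ is again zero.
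\end{dem}

For a shape $\lambda$ with $n$ nodes, let $\bs\lambda$ be the loading with points $A+\varepsilon A$ of residue $\res(A)$, where $A\in\lambda$ and $\varepsilon>0$ is small. Every $n$-standard loading of shape $\lambda$ has the same residue sequence and the same set $N$ as $\bs\lambda$, and so is isomorphic to it. Write $f(\lambda)$ for the value of $f\in\Pol$ at the contents of the nodes of $\lambda$, taken in increasing order.

For $\T\in\Std(\bi,\lambda)$, choose reduced diagrams $C_\T:\bs\lambda\to\bi$ and $C_\T^*:\bi\to\bs\lambda$ that join the point of the node $\T_r$ to the $r$-th point of $\bi$. For $\Ss\in\Std(\bj,\lambda)$, put
\[
C_{\Ss\T}=C_\Ss C_\T^*\in e(\bj)\KLR_ne(\bi).
\]

\begin{lem}\label{half}
Let $h=\hgt(\lambda)$. Modulo $\Id_h$, the $R$-modules $\Hom(\bs\lambda,\bi)$ and $\Hom(\bi,\bs\lambda)$ are spanned by the $C_\T$ and by the $C_\T^*$, respectively, where $\T\in\Std(\bi,\lambda)$.
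\end{lem}

\begin{dem}
By Lemma \ref{reduce}, polynomials act on $\bs\lambda$ as scalars modulo $\Id_h$. By Lemma \ref{basis}, it is then enough to find a reduced diagram in $\Id_h$ for each matching of the points that does not come from a standard tableau.

Place the spread loading $\bi$ far to the right, and let $b_A>A$ be the point matched with $A\in\lambda$. Let $\bs c$ have the points $A+\eta(b_A-A)$, with $\eta>0$ small. Consider a strict inequality comparing a point with another point, a ghost or a red line. If it holds in $\bs\lambda$, then it holds weakly for the integers $A$. If it also holds in $\bi$, then it holds strictly in $\bs c$, by convexity. Hence the concatenation of reduced diagrams $\bs\lambda\to\bs c\to\bi$ is reduced, and so is its reverse.

Since the matching is not standard, $b_{A+\ell}<b_A$ for some $A$. So in $\bs c$ the point with integer part $A+\ell$ has a smaller fractional part than the point with integer part $A$. Thus $\bs c$ has height $h$ and is not $n$-standard. By Lemma \ref{reduce}, its identity lies in $\Id_h$.
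\end{dem}

\begin{pro}\label{span}
The elements $C_{\Ss\T}$, where $\Ss\in\Std(\bj)$ and $\T\in\Std(\bi)$ have the same shape, span $e(\bj)\B_ne(\bi)$.
\end{pro}

\begin{dem}
Loadings of height less than $n$ are negligible. So the morphisms $\bi\to\bj$ in $\Id_n$ vanish in $\B_n$, by Theorem \ref{ILP}. By Lemmas \ref{reduce} and \ref{half}, those in $\Id_{h+1}$ are spanned modulo $\Id_h$ by the $C_{\Ss\T}$ of height $h$. Finally, every morphism lies in $\Id_h$ for large $h$.
\end{dem}

\subsection{Triangularity}

For $\Ss\in\Std(\bj)$, let $\theta_\Ss$ be the image of $C_\Ss(1)$ in $DL(\bj)$. Let $M_h\subseteq DL(\bj)$ be the span of the $\theta_\Ss$ with $\hgt(\Ss)<h$.

\begin{lem}\label{theta}
The $\theta_\Ss$ form a basis of $DL(\bj)$. If $\Ss$ has shape $\lambda$ and height $h$, then $C_\Ss(f)\equiv f(\lambda)\theta_\Ss$ modulo $M_h$, for all $f\in\Pol$.
\end{lem}

\begin{dem}
We show by induction on $h\geq n$ that every morphism in $\Id_h$ with target $\bj$ maps $\Pol$ into $M_h$. Let $\sum f_ww:\bs c\to\bj$ with $\bs c$ negligible, and let $\Ss\in\Std(\bj)$. For each $s$, some form of $N(\bj)$ ending at $s$ vanishes at $\Ss$. It is $y_s-x_{\Ss_s}$ if $\Ss_s\leq\ell$, and otherwise it is the form joining the nodes $\Ss_s-\ell$ and $\Ss_s$. For $s=w(1)$ this form is not in $wN(\bs c)$, so it divides $f_w$. Hence the image of the morphism vanishes on $\Std(\bj)$, and is zero in $DL(\bj)$. This settles $h=n$.

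For the inductive step, let $\Theta:\bs c\to\bj$ with $\hgt(\bs c)=h$. Write $\Theta(f)=(\Theta\circ f)(1)$, and apply Lemmas \ref{reduce} and \ref{half} to the morphism $\Theta\circ f$.

Taking $h$ large shows that the $\theta_\Ss$ span $DL(\bj)$. This module is free of rank $|\Std(\bj)|$, so they form a basis. The congruence holds because $f-f(\lambda)$ lies in $\Id_h$ as an endomorphism of $\bs\lambda$.
\end{dem}

The set $\Std(\bi,\lambda)$ is totally ordered as follows: $\U\prec\T$ if $\U_r>\T_r$ at the last position $r$ where they differ. For $\T\in\Std(\bi,\lambda)$ and $g\in\Pol$, let
\[
\langle\T,g\rangle=(C_\T^*g)(\lambda),\qquad\qquad g_\T=\prod_{r=1}^n\ \prod_A\,(y_r-\ct(A)),
\]
where $A$ runs over the removable $i_r$-nodes of $\T|_r$ with $A>\T_r$.

\begin{lem}\label{pair}
Let $\T,\V\in\Std(\bi,\lambda)$. Then $\langle\T,g_\T\rangle=\pm1$, and $\langle\T,g_\V\rangle=0$ if $\T\prec\V$.
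\end{lem}

\begin{dem}
Write $C_\T^*=\sum_{v\leq w}f_vv$, and let $A_1<\dots<A_n$ be the nodes of $\lambda$. Then $(vg)(\lambda)=g(\U)$, where $\U=(A_{v(1)},\dots,A_{v(n)})$. For $v=w$ we get $\U=\T$.

If $\U$ is not standard, then some $A+\ell$ precedes $A$ in $\U$. The form of $N(\bs\lambda)$ joining these two nodes then divides $\pi_v$, so $f_v(\lambda)=0$. If $v<w$, then $v(r)>w(r)$ at the last position where $v$ and $w$ differ. Therefore
\begin{equation}\label{expand}
\langle\T,g\rangle=\pm\frac{\pi_w(\lambda)}{\Delta_w(\lambda)}\,g(\T)+\sum_{\U\prec\T}c_\U\,g(\U),\qquad c_\U\in K.
\end{equation}
Suppose that $\U\prec\V$, and let $r$ be the last position where they differ. Then $\U|_r=\V|_r$, so $\U_r$ is a removable $i_r$-node of $\V|_r$ greater than $\V_r$. Hence $g_\V(\U)=0$. This proves the second assertion, and reduces the first to computing the leading term of (\ref{expand}).

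Up to sign, $\Delta_w(\lambda)$ is the product of $\ct(A)-\ct(B)$ over the pairs $A>B$ of equal residue such that $A$ precedes $B$ in $\T$. The factors of $\pi_w$ come from the pairs $(A',B)$ such that $A'\geq B+\ell$, $\res(A')=\res(B)+1$, and $A'$ precedes $B$ in $\T$. As $\T$ is standard, $A'\neq B+\ell$. So $A'=A+\ell$ for a pair $(A,B)$ of the first kind, and the factor takes the value $\ct(A)-\ct(B)$. After cancellation, the remaining pairs are those in which $B=\T_r$ and $A$ is removable from $\T|_r$. Thus $\Delta_w(\lambda)/\pi_w(\lambda)=\pm g_\T(\T)$.
\end{dem}

\subsection{Proofs of the main theorems}

\begin{dem}[Proof of Theorem \ref{thmB}]
Fix $\bi,\bj\in I^\alpha$. Let $H=\Hom_R(DL(\bi),DL(\bj))$, and let $H'\subseteq H$ be the submodule of bimodule maps. Let $\mathcal P$ be the set of pairs in $\Std(\bj)\times\Std(\bi)$ whose two members have the same shape. By Lemma \ref{eval}, $H'$ has rank at most $|\mathcal P|$.

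For $(\U,\V)\in\mathcal P$ and $\phi\in H$, let $\xi_{\U\V}(\phi)$ be the coefficient of $\theta_\U$ in $\phi(g_\V)$. By Lemma \ref{theta},
\[
C_{\Ss\T}(g)\equiv\langle\T,g\rangle\,\theta_\Ss\pmod{M_{\hgt(\Ss)}}.
\]
Suppose that $\hgt(\U)\geq\hgt(\Ss)$. By Lemma \ref{pair}, $\xi_{\U\V}(C_{\Ss\T})=0$ unless $\U=\Ss$ and $\V\preceq\T$. Moreover, $\xi_{\Ss\T}(C_{\Ss\T})=\pm1$. So the square matrix $(\xi_{\U\V}(C_{\Ss\T}))$ is triangular for a suitable order on $\mathcal P$, and is invertible over $R$. Hence the $C_{\Ss\T}$ act as a basis of a \emph{direct summand} $H''$ of $H$, of rank $|\mathcal P|$.

By Proposition \ref{span}, the $C_{\Ss\T}$ therefore form a basis of $e(\bj)\B_ne(\bi)$, and this module maps isomorphically onto $H''$. By Lemma \ref{action}, $H''\subseteq H'$. The quotient $H'/H''$ is torsion by comparison of ranks, and it embeds in the projective module $H/H''$. So $H'=H''$.
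\end{dem}

\begin{dem}[Proof of Theorem \ref{thmA}]
By Theorem \ref{allrel}, there is a surjection $\Bbbk\otimes_RDL(\bi)\to Y(\bi)$. Letting $Y(\bi)$ act on $1\in\Bbbk\otimes_RDL(\bi)$ gives a left inverse, so the surjection is an isomorphism. Lemma \ref{DLBS} gives the second isomorphism and the basis.

Let $Y=\bigoplus_{\bi}Y(\bi)$. Since $H''$ is a direct summand of $H$, the algebra $\Bbbk\otimes_R\B_n$ acts faithfully on $\bigoplus_{\bi}\Bbbk\otimes_RDL(\bi)$. This is the regular $Y$-module. An element that commutes with $Y$ acts on it as an element of $Y$, and therefore belongs to $Y$.
\end{dem}

\begin{cor}
At $x_j=\delta=0$, every dot satisfies $y_r^\ell=0$.
\end{cor}

\begin{dem}
Here $\prod_iP_i^{\bi,r-1}(u)=u^\ell$. By Theorem \ref{allrel}, the factors are polynomials on $e(\bi)$, and the factor with $i=i_r$ vanishes at $u=y_r$.
\end{dem}

\section{Graded decomposition numbers of singular blocks}

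In this section, $\kappa$ is adjacency-free, $\Bbbk$ is a field of characteristic $p\geq0$, and $B_n=\Bbbk\otimes_R\B_n$ with $x_j,\delta\mapsto0$. A shape is identified with its vector of component lengths $(\lambda_1,\dots,\lambda_\ell)$. The walls are the hyperplanes on which some $\kappa_j+\lambda_j-\kappa_k-\lambda_k$, with $j\neq k$, is a fixed multiple of $e$. The alcoves are the sets $w\mathcal A^0$, for $w\in W$, where $\mathcal A^0$ contains the origin. Two shapes with $n$ nodes lie in the same block exactly when they lie in the same $W$-orbit. Let $w_\lambda$ be the longest $w$ such that $\lambda$ is in the closure of $w\mathcal A^0$.

The following facts are recalled from \cite{Bow,LR,LP}. The algebra $B_n$ is graded cellular, with a cell module $\Delta(\lambda)$ for each shape. The heads $L(\lambda)$ are self-dual, and they are all the simple modules up to shift. The matrix $d_{\mu,\lambda}(v)=[\Delta(\mu):L(\lambda)]_v$ is unitriangular: $d_{\mu,\lambda}\neq0$ implies $\mu\leq\lambda$, for a partial order in which moving a node to a later column increases the shape. Finally,
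\begin{equation}\label{char}
\dim_ve(\bi)\Delta(\lambda)=\sum_{\T\in\Std(\bi,\lambda)}v^{\deg\T}.
\end{equation}
Here $\deg\T$ is the sum over $r$ of the number of addable $i_r$-nodes of $\T|_r$ greater than $\T_r$, minus the number of removable ones. For regular $\lambda$ and $\mu$ in the same orbit, \cite[Corollary B]{BCH} states that $d_{\mu,\lambda}$ is the $p$-Kazhdan--Lusztig polynomial ${}^ph_{w_\mu,w_\lambda}$. Theorem \ref{thmB} allows a translation argument to reduce the general case to this one.

\begin{teo}\label{thmC}
For all shapes $\lambda,\mu$ in the same orbit, regular or not, $d_{\mu,\lambda}(v)={}^ph_{w_\mu,w_\lambda}(v)$.
\end{teo}

\begin{dem}
Let $\alpha$ be the block, and let $n_i$ be the number of addable $i$-nodes of any of its shapes. Suppose that $n_i\geq1$ and $n_{i+1}=0$. Let $\lambda^+$ be obtained from $\lambda$ by adding its largest addable $i$-node. We show that $w_{\lambda^+}=w_\lambda$ and $d_{\mu^+,\lambda^+}=d_{\mu,\lambda}$.

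The walls that separate $w_\lambda\mathcal A^0$ from the origin are those that contain $\lambda$ or separate it from the origin. The step from $\lambda$ to $\lambda^+$ reaches no new wall, because $n_{i+1}=0$. It leaves walls only on the side away from the origin, because the largest node was chosen. Hence $w_{\lambda^+}=w_\lambda$.

Let $\epsilon=\sum_{\bi\in I^\alpha}e(\bi,i)\in B_{n+1}$, and let $\beta$ be the cut sequence of $\alpha$. Since $n_{i+1}=0$, we have $R^{F_i\beta}=R^\beta[y]$ and $\BS(\bi,i)=\BS(\bi)\otimes_{R^\beta}R^\beta[y]$. The ring $R^\beta[y]$ is free of finite rank over $R^\beta$. So Theorem \ref{thmB} gives
\[
\epsilon B_{n+1}\epsilon\cong B_\alpha[y]/(P_i^\beta(y)),
\]
where $y$ is central. The element $y$ and the non-leading coefficients of $P_i^\beta$ are central and nilpotent. Thus $\epsilon B_{n+1}\epsilon$ and $B_\alpha$ have the same simple modules. It follows that there is an injection $\varphi$ on the shapes of $\alpha$ such that $\epsilon L(\varphi\lambda)\cong L(\lambda)$, and $\epsilon L(\nu)=0$ for $\nu$ outside its image. There is no shift, by self-duality.

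A shape $\nu$ in the block of $\lambda^+$ has exactly one addable $(i+1)$-node, and so at most one removable $i$-node. If it has none, then $\epsilon\Delta(\nu)=0$. Otherwise, let $\nu^-$ be the result of removing it. Graded characters of simple modules are linearly independent \cite{KL1}. So (\ref{char}) gives $[\epsilon\Delta(\nu)]=v^k[\Delta(\nu^-)]$ for some $k$, and $k=0$ if $\nu=(\nu^-)^+$. Therefore $d_{\mu^+,\varphi\lambda}=d_{\mu,\lambda}$.

It remains to identify $\varphi$. Put $\tau\lambda=(\varphi\lambda)^-$. As $L(\lambda)$ occurs in $\epsilon\Delta(\varphi\lambda)$, we have $d_{\tau\lambda,\lambda}\neq0$. This gives $\tau\lambda\leq\lambda$. It also gives $d_{(\tau\lambda)^+,\varphi\lambda}\neq0$, so that $(\tau\lambda)^+\leq\varphi\lambda$. The reverse inequality holds by the definition of $(\tau\lambda)^+$, and hence $\varphi\lambda=(\tau\lambda)^+$. So $\tau$ is an injective self-map of a finite poset with $\tau\lambda\leq\lambda$. It is therefore the identity, and $\varphi\lambda=\lambda^+$.

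Finally, suppose that the block is singular, so that some $n_j\geq2$. Since $\sum_in_i=\ell\leq e$, there is a first residue $j'$ after $j$, in the cyclic order, with $n_{j'}=0$. Apply the above step with $i=j'-1,j'-2,\dots$ until it has been applied at a residue with $n_i\geq2$. This increases the number of non-zero $n_i$. After finitely many repetitions the block is regular, and \cite[Corollary B]{BCH} applies.
\end{dem}

\end{document}
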